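\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\id}{\mathrm{id}}
\newcommand{\trace}{\mathrm{tr}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\End}{End}
\newcommand{\subo}{_{\bar 0}}
\newcommand{\subuno}{_{\bar 1}}
\newcommand{\nup}{\mathrm{n}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Repe}{\mathsf{Rep\,C}_3}
\newcommand{\sVec}{\mathsf{sVec}}
\newcommand{\Ver}{\mathsf{Ver}_3}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{properties}[theorem]{Properties}
\newtheorem{recipe}[theorem]{Recipe}
\theoremstyle{remark}
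\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Composition superalgebras via fixed subalgebras]
{From octonions to composition superalgebras via fixed subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the result of Daza-Garc\'{\i}a, Elduque and Sayin that, in characteristic $3$, a Cayley algebra with an automorphism of order $3$ semisimplifies to one of the composition superalgebras $B(1,2)$ and $B(4,2)$, or to a quadratic \'etale algebra. All automorphisms are treated at once, by means of a maximal composition subalgebra of fixed points. No classification of automorphisms and no multiplication tables are needed.

The general theorem behind that result, which computes the semisimplification of an equivariant bilinear map, is reduced to a computation on one Jordan block.
\end{abstract}

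\maketitle

\section{Introduction}\label{se:intro}

In \cite{Shestakov}, two alternative superalgebras $B(1,2)$ and $B(4,2)$ were found over fields of characteristic $3$. Outside characteristic $2$, they are the only unital composition superalgebras with nonzero odd part \cite{EldOkubo} (see \cite{ER} for a recent account), and they supply the extra rows of the magic square in \cite{CunhaElduque}.

Kannan \cite{Kannan} constructed exceptional Lie superalgebras from Lie algebras by semisimplification of tensor categories. Following this idea, Daza-Garc\'{\i}a, Elduque and Sayin \cite{DES} showed that $B(1,2)$ and $B(4,2)$ are semisimplifications of the split Cayley algebra. Their result has two parts.

The first part \cite[Theorem 2.6]{DES} is a recipe for the semisimplification of a bilinear map that is equivariant for the cyclic group of order $3$. It is proved there by passing to a truncated map, writing down the inverse of a monoidal structure, and following elements around a diagram for each pair of parities. The same method is used for all odd primes by Elduque, Etingof and Kannan \cite[Theorem 2.7]{EEK}, who also give a version of the recipe that involves no choices. The second part \cite[\S 3.3]{DES} determines the semisimplification of a Cayley algebra for every automorphism of order $3$. It rests on Elduque's classification of these automorphisms into four types \cite[Theorem 6.3]{Eld18}, which are then worked out one by one.

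\smallskip

Our aim is to give simpler proofs of both parts, over any field of characteristic $3$. For the first, we check one structure constant at a time. Each of them is the scalar $\beta$ in an endomorphism $\beta\,\id+\gamma\delta$ of a Jordan block, where $\delta$ is the nilpotent shift, and semisimplification erases $\delta$.

For the second, we take a maximal composition subalgebra $\cK$ of fixed points. Maximality forces $\cK$ to be the whole even part of the semisimplification. The dimensions taken up by the Jordan blocks of sizes $1$, $2$ and $3$ can then only be
\[
8=1+4+3,\qquad 8=2+0+6,\qquad 8=4+4+0.
\]
The middle case gives $\cK$ itself, and a single computation identifies the other two with $B(1,2)$ and $B(4,2)$. Only textbook facts on Cayley algebras are used. In particular, the argument depends neither on \cite{Eld18} nor on the classification in \cite{EldOkubo}.

\smallskip

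Several of the ingredients have earlier sources. The recipe and its setting come from \cite{DES}; compare also \cite[Proposition 3.4]{Kannan}. Subquotients like the one in \eqref{eq:quotient} are a known way to describe semisimplification (see \cite[\S 3]{HKPSYZ}). Enlarging a subalgebra by doubling is the classical route to Hurwitz's theorem. Fixed quadratic and quaternion subalgebras already play a role in \cite{Eld18}, where the Jordan types are determined and the Cayley algebra is shown to be split. Recognizing $B(4,2)$ from the action of its even part on its odd part is in the spirit of \cite{Shestakov,EldOkubo}. What we add is the observation that maximality alone determines the semisimplification, so that normal forms can be avoided.

\smallskip

Section \ref{se:blocks} proves the recipe (Theorem \ref{th:recipe}), and Section \ref{se:octonions} applies it to Cayley algebras (Theorem \ref{th:Cayley} and Corollary \ref{co:existence}). The applications to Lie superalgebras in \cite[\S\S 4--5]{DES} are not revisited.

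All vector spaces are finite-dimensional over an arbitrary field $\FF$ of characteristic $3$. Algebras need not be associative.

\section{From Jordan blocks to superalgebras}\label{se:blocks}

The first two subsections set up standard material (see \cite{EtOs,Ostrik}), with the conventions of \cite{DES}. The third one contains the recipe and its proof.

\subsection{The category \texorpdfstring{$\Ver$}{Ver3}}

Let $\Repe$ be the symmetric tensor category of vector spaces with an operator $\sigma$ such that $\sigma^3=\id$. Put $\delta=\sigma-\id$, so that $\delta^3=0$. Every object is a direct sum of Jordan blocks $V_0,V_1,V_2$, where $\dim V_i=i+1$, and the endomorphisms of a block are the polynomials in $\delta$. Write $V_0=\FF$ and $V_1=\FF v_0\oplus\FF v_1$, with $v_1=\delta(v_0)$.

Call a morphism $f$ \emph{negligible} if $\trace(fg)=0$ for every morphism $g$ in the opposite direction. Sums of negligible morphisms are negligible, and so are their composites and tensor products with arbitrary morphisms \cite[\S 2]{EtOs}. Factoring them out gives the symmetric monoidal category $\Ver$, in which the class of $f$ is written $[f]$.

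\begin{properties}\label{properties}
The following hold in $\Ver$.
\begin{enumerate}
\item $[\delta]=0$, $V_2\simeq 0$, and $\End(V_0)=\End(V_1)=\FF$. All morphisms between $V_0$ and $V_1$ are zero.
\item Let $\lambda:V_1\otimes V_1\to V_0$ be the alternating form with $\lambda(v_0\otimes v_1)=1$, which is $\sigma$-invariant. Then $[\lambda]$ is an isomorphism.
\end{enumerate}
\end{properties}

\begin{proof}
If a morphism $f$ between two blocks is not bijective, then no composite $fg$ is invertible, as the blocks are indecomposable. Hence $fg$ is nilpotent, and $f$ is negligible. A polynomial in $\delta$ with constant term $\beta$ has trace $(i+1)\beta$ on $V_i$, so $\id_{V_i}$ is negligible exactly when $i=2$. This gives (1). For (2), the kernel of $\lambda$ is the copy of $V_2$ generated by $v_0\otimes v_0$, and the fixed vector $w=v_0\otimes v_1-v_1\otimes v_0$ spans a complement.
\end{proof}

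\subsection{From \texorpdfstring{$\sVec$}{sVec} to \texorpdfstring{$\Ver$}{Ver3}}

Let $\sVec$ be the category of vector superspaces and even linear maps, with the signed swap as braiding. By Properties \ref{properties}, the functor $F:\sVec\to\Ver$ given by
\[
F(X)=X\subo\oplus(X\subuno\otimes V_1),\qquad
F(f)=[f\subo\oplus(f\subuno\otimes\id)],
\]
is an equivalence, and there is a natural isomorphism
\[
J_{X,Y}:F(X)\otimes F(Y)\longrightarrow F(X\otimes Y),
\]
induced by $(x\otimes u)\otimes(y\otimes v)\mapsto\lambda(u\otimes v)\,x\otimes y$ for odd $x,y$, and by reordering the factors on the other three summands.

The pair $(F,J)$ is a braided monoidal equivalence. Indeed, the braidings match because $\lambda$ is alternating. Associativity needs checking only on three odd factors, where it reads $[\lambda\otimes\id]=[\id\otimes\lambda]$. Composed with $v\mapsto v\otimes w$, which is invertible in $\Ver$, these two maps become $-\id$ and $2\,\id$, which are equal.

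\subsection{The recipe}

A \emph{splitting} of an object $\cA$ of $\Repe$ is a decomposition
\begin{equation}\label{eq:splitting}
\cA=A\subo\oplus A\subuno\oplus\delta(A\subuno)\oplus\cA_2
\end{equation}
obtained from a Jordan basis: $A\subo$ is the sum of the blocks of size $1$, $A\subuno$ is spanned by the generators of the blocks of size $2$, and $\cA_2$ is the sum of the blocks of size $3$. It gives a superspace $A=A\subo\oplus A\subuno$ and a morphism $\iota_A:F(A)\to\cA$ in $\Repe$, which is the inclusion on $A\subo$ and sends $x\otimes v_i$ to $\delta^i(x)$ for $x\in A\subuno$. Since $\cA_2\simeq 0$ in $\Ver$, the class $[\iota_A]$ is an isomorphism.

\begin{recipe}\label{recipe}
Let $\mu:\cA\otimes\cB\to\cC$ be a morphism in $\Repe$, and choose splittings of $\cA$, $\cB$ and $\cC$. Define $m:A\otimes B\to C$ on homogeneous elements by
\[
m(x\otimes y)=\begin{cases}
\proj_{C\subo}\,\mu(x\otimes y)&\text{if $x$ and $y$ are even,}\\
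\proj_{C\subuno}\,\mu(x\otimes y)&\text{if exactly one of them is odd,}\\
\proj_{C\subo}\,\mu\bigl(x\otimes\delta(y)\bigr)&\text{if $x$ and $y$ are odd,}
\end{cases}
\]
the projections being those of the splitting of $\cC$.
\end{recipe}

\begin{theorem}[{\cite[Theorem 2.6]{DES}}]\label{th:recipe}
For any $\mu$ and any splittings, the following diagram commutes in $\Ver$:
\[
\begin{tikzcd}
F(A)\otimes F(B)\arrow[r,"J_{A,B}"]\arrow[d,"{[\iota_A\otimes\iota_B]}"']&
F(A\otimes B)\arrow[r,"F(m)"]&F(C)\arrow[d,"{[\iota_C]}"]\\
\cA\otimes\cB\arrow[rr,"{[\mu]}"]&&\cC
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
Homogeneous bases of $A$, $B$ and $C$ break $F(A)$, $F(B)$ and the image of $\iota_C$ into blocks, one for each basis vector. As $\cC_2\simeq 0$, it suffices to compare the components of the two paths attached to three basis vectors $x\in A$, $y\in B$, $z\in C$. If their parities are $r,s,t\in\{0,1\}$, these components are morphisms $V_r\otimes V_s\to V_t$. By Properties \ref{properties}, both vanish unless $t\equiv r+s\pmod 2$, which we now assume.

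Let $\alpha$ be the coefficient of $z$ in $m(x\otimes y)$, and let $\nu:V_r\otimes V_s\to V_t$ be the component of $\mu$. The lower path gives $[\nu]$. The upper path gives $\alpha[\id]$ if $rs=0$, and $\alpha[\lambda]$ if $r=s=1$.

If $rs=0$, then $\nu$ is an endomorphism $\beta\,\id+\gamma\delta$ of $V_t$, and the recipe gives $\alpha=\beta$. If $r=s=1$, then $\nu$ and $\lambda$ are invariant bilinear forms on $V_1$, and $\lambda$ is nondegenerate. Hence $\nu=\lambda\circ(h\otimes\id)$ for an endomorphism $h=\beta\,\id+\gamma\delta$ of $V_1$, and the recipe gives $\alpha=\nu(v_0\otimes v_1)=\beta$. In both cases the two paths agree, because $[\delta]=0$.
\end{proof}

In particular, if $(\cA,\mu)$ is an algebra in $\Repe$, then $[\iota_A]$ is an isomorphism of algebras from $\bigl(F(A),F(m)\circ J_{A,A}\bigr)$ onto $(\cA,[\mu])$. Since $F$ is an equivalence, the superalgebra $(A,m)$ is independent of the splitting up to isomorphism. It is the \emph{semisimplification} $\cA^{ss}$ of $\cA$, and its product will be written $x\bullet y$.

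\section{From fixed subalgebras to composition superalgebras}\label{se:octonions}

After recalling the algebras and superalgebras involved, we determine the semisimplification of a Cayley algebra for an arbitrary automorphism of order $3$.

\subsection{Composition algebras and superalgebras}

A \emph{Hurwitz algebra} is a unital algebra $\cC$ with a quadratic form $\bn$ such that $\bn(xy)=\bn(x)\bn(y)$ and the polar form $\bn(x,y)=\bn(x+y)-\bn(x)-\bn(y)$ is nondegenerate. Its conjugation is $\bar x=\bn(x,1)1-x$. It is a \emph{Cayley algebra} if its dimension is $8$, and it is \emph{split} if $\bn$ is isotropic. A \emph{Hurwitz subalgebra} is a subalgebra that contains $1$ and on which the polar form is nondegenerate. We use the following classical facts (see \cite[Chapter 1]{SV}).

\begin{properties}\label{Hurwitz}
Let $\cK$ be a proper Hurwitz subalgebra of a Cayley algebra $\cC$.
\begin{enumerate}
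\item Isomorphisms of Hurwitz algebras preserve the norm, and hence the conjugation.
\item $\bn(xy,z)=\bn(y,\bar xz)$ for all $x,y,z\in\cC$.
\item $\cK$ is $\FF1$, a quadratic \'etale algebra, or a quaternion algebra. In the last case it is simple of dimension $4$.
\item $\bar ax=xa\in\cK^\perp$ and $(xa)b=x(ba)$ for all $a,b\in\cK$ and $x\in\cK^\perp$.
\item If $x\in\cK^\perp$ and $\bn(x)\neq0$, then $\cK\oplus\cK x$ is a Hurwitz subalgebra.
\end{enumerate}
\end{properties}

Items (4) and (5) are part of the Cayley--Dickson doubling process. Item (4) is often stated for $\bn(x)\neq0$ only, but such elements span $\cK^\perp$.

Following \cite[\S 3.1]{DES}, a \emph{composition algebra} in a symmetric tensor category is an algebra $(\cA,\mu)$ with a symmetric morphism $\bn:\cA\otimes\cA\to\mathbf{1}$ that induces an isomorphism $\cA\to\cA^*$ and satisfies
\[
\bn\circ(\mu\otimes\mu)\circ(\id+c_{13})=(\bn\otimes\bn)\circ c_{23}.
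\]
Here $c_{ij}$ exchanges two factors of $\cA^{\otimes4}$ by means of the braiding. For vector spaces, this is the linearization of $\bn(xy)=\bn(x)\bn(y)$. Thus a Hurwitz algebra with an automorphism of order $3$ is a composition algebra in $\Repe$. A \emph{composition superalgebra} is a composition algebra in $\sVec$.

\begin{corollary}[{\cite[Theorem 3.4]{DES}}]\label{co:composition}
Let $(\cA,\mu,\bn)$ be a composition algebra in $\Repe$, with a splitting \eqref{eq:splitting}. Let $\nup$ be the bilinear form on $A$ for which $A\subo$ and $A\subuno$ are orthogonal and
\[
\nup(a,b)=\bn(a,b),\qquad \nup(u,v)=\bn\bigl(u,\delta(v)\bigr)
\qquad(a,b\in A\subo,\ u,v\in A\subuno).
\]
Then $(A,m,\nup)$ is a composition superalgebra, and $[\iota_A]$ is an isomorphism from its image under $(F,J)$ onto $(\cA,[\mu],[\bn])$. In particular, $\nup$ is alternating and nondegenerate on $A\subuno$.
\end{corollary}

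\begin{proof}
Theorem \ref{th:recipe}, applied to $\mu$ and to $\bn$, gives the isomorphism. The axioms are preserved by linear braided monoidal functors, hence by the quotient functor $\Repe\to\Ver$ and by a quasi-inverse of $F$.
\end{proof}

\subsection{The superalgebras \texorpdfstring{$B(1,2)$ and $B(4,2)$}{B(1,2) and B(4,2)}}

Let $U$ be a two-dimensional space with a nonzero alternating form $\langle\cdot\mid\cdot\rangle$. Then $\End_\FF(U)$ is a Hurwitz algebra with norm $\det$. Its polar form is $\nup(a,b)=\trace(a\bar b)$, and $\bar a$ is the adjoint of $a$ for $\langle\cdot\mid\cdot\rangle$. The two superalgebras are defined as follows \cite{EldOkubo,CunhaElduque}, with $u,v$ in the odd part $U$:
\begin{align*}
B(1,2)&=\FF\,\id\oplus U,& u\bullet v&=\langle u\mid v\rangle\,\id,\\
B(4,2)&=\End_\FF(U)\oplus U,& u\bullet v&=\langle\,\cdot\mid u\rangle\,v.
\end{align*}
In both, the even part has the product and norm of $\End_\FF(U)$, the form on the odd part is $\langle\cdot\mid\cdot\rangle$, and even elements $a$ act by
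\begin{equation}\label{eq:mixed}
u\bullet a=a(u)=\bar a\bullet u.
\end{equation}
The two formulas for $u\bullet v$ can be merged into one:
\begin{equation}\label{eq:odd}
\nup(u\bullet v,a)=\langle v\mid a(u)\rangle\quad\text{for all even $a$.}
\end{equation}
Indeed, in $B(1,2)$ this amounts to $2\langle u\mid v\rangle=\langle v\mid u\rangle$, and in $B(4,2)$ the left side is $\trace\bigl((u\bullet v)\bar a\bigr)=\langle\bar a(v)\mid u\rangle$. By nondegeneracy, \eqref{eq:odd} determines $u\bullet v$.

\subsection{Semisimplification along a fixed subalgebra}

Any automorphism fixes the Hurwitz subalgebra $\FF1$, so a subalgebra $\cK$ as in the next statement always exists.

\begin{theorem}\label{th:Cayley}
Let $\sigma$ be an automorphism of order $3$ of a Cayley algebra $\cC$, and let $\cK$ be maximal among the Hurwitz subalgebras that $\sigma$ fixes elementwise. Then $\cC$ is split, and one of the following rows describes its Jordan blocks and, up to isomorphism, the composition superalgebra $\cC^{ss}$:
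\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\dim\cK&\text{sizes of the Jordan blocks}&\cC^{ss}\\ \hline
1&1,2,2,3&B(1,2)\\
2&1,1,3,3&\cK\\
4&1,1,1,1,2,2&B(4,2)
\end{array}
\]
\end{theorem}

\begin{proof}
The subspace $\cM=\cK^\perp$ is $\sigma$-invariant, and it is nonzero because $\sigma\neq\id$. Hence $\cN=\cM\cap\ker\delta$ is nonzero. As $\sigma$ is an isometry, the orthogonal of $\cN$ in $\cM$ is $\delta(\cM)$.

If some $x\in\cN$ had nonzero norm, then $\cK\oplus\cK x$ would contradict the maximality of $\cK$. So $\cN$ is totally isotropic, which shows that $\cC$ is split and that $\cN\subseteq\delta(\cM)$. This inclusion means that $\cM$ has no Jordan blocks of size $1$. Thus there is a splitting
\[
\cC=\cK\oplus\underbrace{U\oplus\delta(U)\oplus\cC_2}_{\cM},
\]
and $\cC^{ss}=\cK\oplus U$, where the even part $\cK$ keeps its product and norm.

By Corollary \ref{co:composition}, the form $\langle u\mid v\rangle=\bn\bigl(u,\delta(v)\bigr)$ on $U$ is alternating and nondegenerate, so $\dim U$ is even. In the sum
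\[
8=\dim\cK+2\dim U+\dim\cC_2
\]
the first term is $1$, $2$ or $4$, the second is a multiple of $4$, and the third is a multiple of $3$. The only solutions are $1+4+3$, $2+0+6$ and $4+4+0$. This gives the sizes of the blocks, and it shows that $\cC^{ss}=\cK$ if $\dim\cK=2$.

In the other two cases, $\dim U=2$ and $\cK$ is simple. Right multiplication by $a\in\cK$ preserves $\cM$ and commutes with $\delta$, so it acts on
\begin{equation}\label{eq:quotient}
(\cM\cap\ker\delta^2)/\delta(\cM)=\bigl(U\oplus\delta(\cM)\bigr)/\delta(\cM)\simeq U.
\end{equation}
By Recipe \ref{recipe}, the action is $u\mapsto u\bullet a$. Since $(xa)b=x(ba)$ for $x\in\cM$, we obtain a unital homomorphism $\cK\to\End_\FF(U)$. It is injective, so it identifies the Hurwitz algebra $\cK$ with $\FF\,\id$ or with $\End_\FF(U)$. Now \eqref{eq:mixed} follows from $\bar au=ua$. Finally, for $u,v\in U$ and $a\in\cK$,
\[
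\nup(u\bullet v,a)=\bn\bigl(u\delta(v),a\bigr)
=-\bn\bigl(ua,\delta(v)\bigr)
=-\bn\bigl(u\bullet a,\delta(v)\bigr)
=\langle v\mid a(u)\rangle.
\]
The first equality holds because the projection onto $\cK$ is orthogonal. The second is Properties \ref{Hurwitz}(2), with $\bar u=-u$. The third holds because $ua-u\bullet a\in\delta(\cM)$ and $\delta(v)\in\cN$. This proves \eqref{eq:odd}, so $\cC^{ss}$ is $B(1,2)$ if $\dim\cK=1$, and $B(4,2)$ if $\dim\cK=4$.
\end{proof}

The fixed space of $\sigma$ is the orthogonal sum of $\cK$ and the totally isotropic space $\cN$. Therefore \emph{$\dim\cK$ is the rank of the norm on the fixed space}, and this makes the theorem easy to apply.

\begin{corollary}\label{co:existence}
All three rows in Theorem \ref{th:Cayley} occur over $\FF$. In particular, both $B(1,2)$ and $B(4,2)$ are semisimplifications of the split Cayley algebra.
\end{corollary}

\begin{proof}
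The split Cayley algebra is the double $\cQ\oplus\cQ\ell$ of $\cQ=\mathrm{Mat}_2(\FF)$, with
\[
(a+b\ell)(c+d\ell)=(ac+\bar db)+(da+b\bar c)\ell,\qquad \bn(a+b\ell)=\det a-\det b.
\]
Since $\bar p=p^{-1}$ for $p\in\mathrm{SL}_2(\FF)$, the group $\mathrm{SL}_2(\FF)\times\mathrm{SL}_2(\FF)$ acts on it by the well-known automorphisms
\[
(p,q):a+b\ell\mapsto pap^{-1}+(qbp^{-1})\ell
\]
(compare \cite[\S 2.1]{SV}). The matrix $g=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ has order $3$, and the form $\det$ has rank $1$ on its centralizer $\FF[g]$. Each of the following automorphisms has order $3$.
\begin{itemize}
\item $(g,1)$ fixes $a+b\ell$ if and only if $a\in\FF[g]$ and $bg=b$. The last condition forces $\det b=0$, so $\dim\cK=1$.
\item $(g,g)$ has fixed space $\FF[g]\oplus\FF[g]\ell$, so $\dim\cK=2$.
\item $(1,g)$ fixes $\cQ$ elementwise, so $\dim\cK=4$.\qedhere
\end{itemize}
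\end{proof}

\begin{remark}
In \cite[\S 3.3]{DES} the answer is listed according to the four types in \cite[Theorem 6.3]{Eld18}. That list can be read off from Theorem \ref{th:Cayley}.

In type (1) we have $\delta^2=0$, which singles out the last row and gives $B(4,2)$. In type (2) we have $\delta^2\neq0$, and a quadratic \'etale subalgebra is fixed elementwise. This subalgebra is then maximal, so it is the semisimplification.

Types (3) and (4) are given by formulas in a canonical basis (see \cite[Theorem 3.5]{DES}). There $\delta(u_3)$ has norm $-1$, and $\sigma$ fixes the independent elements $u_1$, $u_2$, $u_1u_2$, which span a totally isotropic subspace orthogonal to $1$. The first fact gives $\delta(u_3)\in\cM\setminus\cN$, so $\delta^2\neq0$, and there are four Jordan blocks. The fixed space is therefore spanned by $1,u_1,u_2,u_1u_2$. The norm has rank $1$ on it, so both types give $B(1,2)$.
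\end{remark}

\end{document}
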